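\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hess}{Hess}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Horospherical mean curvature and rigidity]{Horospherical mean curvature and rigidity of manifolds without focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

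\begin{abstract}
We prove that a compact manifold without focal points is flat or a rank one locally symmetric space as soon as the mean curvature of its horospheres is a smooth function on the unit tangent bundle. The function is not assumed to be constant. More generally, such a manifold is locally symmetric if and only if this function is Lipschitz and agrees with a smooth function on a set of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian manifold without conjugate points. A unit vector $v \in SM$ lifts to the outward normal of a horosphere in the universal cover. Let $h(v)$ be the mean curvature of that horosphere at the foot point. We call $h : SM \rightarrow \RR$ the \emph{horospherical mean curvature}. When $h$ is constant, $M$ is called \emph{asymptotically harmonic}, and Zimmer~\cite{zimmer11} proved that the compact examples without focal points are the flat manifolds and the rank one locally symmetric spaces. In this note we show that this rigidity is caused by the regularity of $h$ alone.

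\begin{theorem}
\label{thm:main}
Suppose $(M,g)$ is compact and has no focal points. If $h$ is a $C^\infty$ function on $SM$, then $(M,g)$ is flat or a rank one locally symmetric space.
\end{theorem}

Say that $h$ is \emph{smooth on a set of positive measure} if there is a function $F \in C^\infty(SM)$ such that $\{h=F\}$ has positive Liouville measure. This holds, for instance, when $h$ is constant on some nonempty open set. Theorem~\ref{thm:main} is part of the following characterization of locally symmetric spaces of any rank.

\begin{theorem}
\label{thm:main2}
Suppose $(M,g)$ is compact and has no focal points.
\begin{enumerate}
\item $(M,g)$ is locally symmetric if and only if $h$ is Lipschitz and is smooth on a set of positive measure.
\item $(M,g)$ is flat or a rank one locally symmetric space if and only if $h$ is $C^1$ and is smooth on a set of positive measure.
\end{enumerate}
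\end{theorem}

In part (2) one cannot replace $C^1$ by Lipschitz, since a product of two hyperbolic surfaces has $h(v_1,v_2)=\abs{v_1}+\abs{v_2}$. Nor can the second hypothesis be omitted, since $h$ is $C^1$ on every compact negatively curved surface~\cite{HP75}. The proof divides into two independent statements.

\begin{theorem}
\label{thm:lipschitz}
Suppose $(M,g)$ is a compact rank one manifold without focal points. If $h$ is Lipschitz, then the geodesic flow on $SM$ is Anosov.
\end{theorem}

\begin{theorem}
\label{thm:anosov}
Suppose $(M,g)$ is a compact manifold without conjugate points whose geodesic flow is Anosov. If $h$ is smooth on a set of positive measure, then $(M,g)$ is a rank one locally symmetric space.
\end{theorem}

Compact asymptotically harmonic manifolds of negative curvature were classified by Foulon and Labourie~\cite{FL92}, Benoist, Foulon, and Labourie~\cite{BFL92}, and Besson, Courtois, and Gallot~\cite{BCG95}. After~\cite{zimmer11}, the absence of focal points was replaced by rank one, Gromov hyperbolicity, or purely exponential volume growth in work of Zimmer~\cite{zimmer12}, see also Knieper and Peyerimhoff~\cite{KP15}. Knieper, Park, and Peyerimhoff~\cite{KPP25} showed that a compact rank one manifold without conjugate points is locally symmetric if $h$ is continuous, even, and invariant under the geodesic flow. Recently Wan~\cite{wan26} proved that all compact harmonic manifolds are locally symmetric. On the side of regularity, Gerber and Ni\c{t}ic\u{a}~\cite{GN99} found nonpositively curved surfaces whose horocycle foliations are not Lipschitz. Theorem~\ref{thm:lipschitz} shows that, in rank one, a loss of Lipschitz regularity occurs whenever there is a singular geodesic.

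In~\cite{zimmer11,zimmer12,KP15,KPP25} the Anosov property comes from the fact that $\det(U^u-U^s)$ is invariant under the geodesic flow, where $U^u$ and $U^s$ are the unstable and stable Riccati solutions. Our hypotheses provide no invariant function. Instead we examine a geodesic of maximal rank, show that the small eigenvalues of $U^u-U^s$ grow at most linearly as its direction is perturbed, and deduce that an entire family of asymptotic geodesics has maximal rank. In a rank one manifold such a family cannot be singular.

The idea that $\tr U^u$ controls the regularity of $U^u$ is due to Foulon and Labourie, and Theorem~\ref{thm:anosov} is a local, measurable version of their theorem. Wan~\cite[Section 4]{wan26} also recovers $U^u$ from determinants of Jacobi tensors by a stratification argument, in the harmonic case. Our estimate of high derivatives along stable manifolds is a form of the bootstrap of Hasselblatt~\cite{hasselblatt92}.

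We do not decide whether the Lipschitz hypothesis in Theorem~\ref{thm:main2}(1) is redundant, or whether $C^2$ suffices in Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:lipschitz} depends on the absence of focal points, so it does not settle the conjecture in~\cite{zimmer12} on general compact asymptotically harmonic manifolds.

\section{Preliminaries}

Riemannian manifolds are connected, complete, and $C^\infty$, and the dimension is $n=m+1 \geq 2$. We write $\pi$ for the foot point projection, $\phi_t$ for the geodesic flow, and $\gamma_v(t)=\pi(\phi_t v)$. Tensors along $\gamma_v$ are regarded as paths in $\operatorname{End}(v^\bot)$ by parallel transport.

\subsection{The Riccati solutions}
Suppose $M$ has no conjugate points. For a symmetric endomorphism $B$ of $v^\bot$, let $J_{v,B}$ be the solution of the Jacobi equation $J''+RJ=0$ along $\gamma_v$ with $J(0)=\Id$ and $J'(0)=B$. For $r>0$ let $U_r(v)$ be the value of $B$ for which $J_{v,B}(-r)=0$. It is the second fundamental form of the sphere of radius $r$ about $\gamma_v(-r)$. As $r \rightarrow \infty$ it decreases to a limit $U^u(v)$, see~\cite{green58,eberlein73}. Set
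\begin{align*}
U^s(v)=-U^u(-v), \qquad V(v)=U^u(v)-U^s(v) \geq 0, \qquad h(v)=\tr U^u(v).
\end{align*}
Along orbits of $\phi_t$, both $U^u$ and $U^s$ satisfy $U'+U^2+R=0$.

Let $J^u_v$ and $J^s_v$ be the Jacobi tensors with $B=U^u(v)$ and $B=U^s(v)$. They are invertible, and $(J^u_v)'(t)=U^u(\phi_t v)J^u_v(t)$, with a similar formula for $J^s_v$. Reduction of order gives
\begin{align}
\label{eq:reduction}
J_{v,B}(t)=J^u_v(t)\Big(\Id+N_v(t)\big(B-U^u(v)\big)\Big), \qquad N_v(t)=\int_0^t \big(J^u_v(s)^*J^u_v(s)\big)^{-1}ds.
\end{align}
In particular $U_r(v)-U^u(v)=-N_v(-r)^{-1}$. Hence all eigenvalues of $N_v(t)$ tend to $-\infty$ as $t \rightarrow -\infty$.

\subsection{Manifolds without focal points}
Throughout the paper, $X$ denotes a simply connected manifold without focal points and $G \subset \Isom(X)$ a closed subgroup acting cocompactly. A vector $v \in SX$ is \emph{recurrent} if $g_i\phi_{t_i}v \rightarrow v$ for some $g_i \in G$ and $t_i \rightarrow +\infty$. It is \emph{backward recurrent} if $-v$ is recurrent.

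The absence of focal points means that $U_r>0$ for all $r$. Thus $U^s \leq 0 \leq U^u$, unstable Jacobi fields have nondecreasing length, and stable ones have nonincreasing length. It follows that $-N_v(-r) \geq r\,\Id$, so
\begin{align}
\label{eq:rate}
0 \leq U_r(v)-U^u(v) \leq r^{-1}\Id.
\end{align}
In particular $U^u$ is continuous, and by cocompactness it is bounded.

If $z \in \ker V(v)$, the Jacobi field $J=J^u_vz=J^s_vz$ has constant length. Then $\ip{U^uJ,J}=0$, so $J'=U^uJ=0$. Hence $\ker V$ is parallel along $\gamma_v$ and is annihilated by $U^u$ and $U^s$. The \emph{rank} of $v$, that is, the dimension of the space of parallel Jacobi fields along $\gamma_v$, equals $1+\dim\ker V(v)$, see~\cite[Section 4]{zimmer11}. We call $v$ \emph{singular} if its rank is at least two. The rank of $X$ is the least rank of a unit vector.

We need four general facts about $X$.

\begin{lemma}
\label{lem:slow}
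Fix $k$ and let $\mu(v)$ be the $k$-th smallest eigenvalue of $V(v)$. If $\abs{t}\mu(v) \leq 1/2$, then $\mu(\phi_t v) \leq 2\mu(v)$.
\end{lemma}

\begin{proof}
The Riccati equation gives $2V'=-(U^u+U^s)V-V(U^u+U^s)$. Let $e$ be a unit eigenvector of $V$ with eigenvalue $\mu$. Since $U^s \leq 0 \leq U^u$,
\begin{align*}
\abs{\ip{V'e,e}}=\mu\abs{\ip{(U^u+U^s)e,e}} \leq \mu\ip{Ve,e}=\mu^2.
\end{align*}
The function $t \mapsto \mu(\phi_t v)$ is locally Lipschitz, and where it is differentiable its derivative is $\ip{V'e,e}$ for some such $e$. So $\abs{\mu'} \leq \mu^2$ almost everywhere, and $\mu(\phi_t v) \leq \mu(v)/(1-\abs{t}\mu(v))$.
\end{proof}

\begin{lemma}
\label{lem:diverge}
If $J$ is a Jacobi field with $J(0)=0$, then $\abs{J(T)} \geq \frac{T}{2}\abs{J'(0)}$ for $T>0$. Consequently, if $d(p,x)=T \geq 2\rho$ and $d(x,y) \leq \rho$, then $\angle_p(x,y) \leq 4\rho/T$.
\end{lemma}

\begin{proof}
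It suffices to treat perpendicular fields. Let $A$ and $C$ be the Jacobi tensors with $A(0)=0$, $A'(0)=\Id$ and $C(T)=0$, $C'(T)=-\Id$. Put $r=T/2$. The Wronskian $C^*A'-(C')^*A$ is constant, so
\begin{align*}
A(T)=C(r)^*WA(r), \qquad W=(A'A^{-1}-C'C^{-1})(r).
\end{align*}
Write $A=J^s\wt{N}$, where $\wt{N}(t)=\int_0^t((J^s)^*J^s)^{-1} \geq t\,\Id$. At time $r$ we have $C'C^{-1} \leq U^s$, and therefore
\begin{align*}
A^*WA \geq A^*(A'-U^sA)=\wt{N}(r) \geq r\,\Id.
\end{align*}
Reversing time gives $C^*WC \geq r\,\Id$. Thus $A(T)=(W^{1/2}C(r))^*(W^{1/2}A(r))$ is a product of two matrices whose singular values are at least $\sqrt{r}$. This proves the first assertion. It follows that radial projection to $S_pX$ has derivative of norm at most $2/d(p,\cdot)$, which gives the second.
\end{proof}

The next lemma goes back to Bolton~\cite{bolton79}.

\begin{lemma}
\label{lem:hyp}
Suppose the nonzero eigenvalues of $V(\phi_t v)$ are at least $\delta>0$ for all $t \geq 0$, and let $Z=\ker V(v)$. The tensors $J^u_v$, $J^s_v$, $N_v$ preserve the splitting $v^\bot=Z \oplus Z^\bot$. On $Z$ we have $J^u_v=J^s_v=\Id$ and $N_v(t)=t\,\Id$. On $Z^\bot$ we have, for $t \geq 0$,
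\begin{align*}
\norm{N_v(t)-V(v)^{-1}} \leq Ce^{-\delta t}, \qquad \norm{J^u_v(t)^{-1}}+\norm{J^s_v(t)} \leq Ce^{-\delta t/2},
\end{align*}
where $C$ depends only on $\delta$ and $X$. In particular, if $X$ has no singular vectors then its geodesic flow is Anosov.
\end{lemma}

\begin{proof}
Only the estimates on $Z^\bot$ require proof. There put $J=J^u_v$ and $P=J^{-1}V^{-1}(J^*)^{-1}$. From $V'=V^2-U^uV-VU^u$ we obtain
\begin{align*}
P'=-(J^*J)^{-1} \leq -\delta P.
\end{align*}
So $N_v(t)=V(v)^{-1}-P(t)$ and $0 \leq P(t) \leq \delta^{-1}e^{-\delta t}\Id$. The remaining bounds follow from $(J^*J)^{-1} \leq \norm{V}P$ and from~\eqref{eq:reduction}, which gives $J^s_v(t)=V(\phi_t v)^{-1}(J(t)^*)^{-1}V(v)$.
\end{proof}

For $v \in SX$ and $y \in X$, let $v_t[y]$ be the gradient at $y$ of the distance from $\gamma_v(-t)$. The following properties of asymptotes are standard~\cite{eschenburg77,osullivan76}, but they also follow quickly from the estimates above.

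\begin{lemma}
\label{lem:asymptote}
As $t \rightarrow \infty$, the vector $v_t[y]$ converges to a unit vector $v[y]$, uniformly on each set $\{(v,y) : d(\pi v,y) \leq \rho\}$. In particular $v[y]$ is continuous in $(v,y)$. Moreover:
\begin{enumerate}
\item $y \mapsto v[y]$ is the gradient of a convex $C^2$ function $b_v$, whose Hessian is $U^u(v[y])$ on $v[y]^\bot$ and vanishes on $v[y]$;
\item the flow $\psi^v_t$ of $-\nabla b_v$ is $1$-Lipschitz for $t \geq 0$, and $\phi_{-t}(v[y])=v[\psi^v_t y]$;
\item $v[\pi v]=v$, and if $w=v[y]$ then $w[z]=v[z]$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(\pi v,y) \leq \rho$ and $s>t \geq 3\rho$. Jacobi fields vanishing at $\gamma_v(-s)$ have increasing length, so the segment from $\gamma_v(-s)$ to $y$ passes within $\rho$ of $\gamma_v(-t)$. By Lemma~\ref{lem:diverge}, $\abs{v_s[y]-v_t[y]} \leq 4\rho/(t-\rho)$. This proves the convergence. By~\eqref{eq:rate} the Hessians of the distance functions also converge, which gives (1), and (2) follows from (1). By (2) the points $\gamma_w(-t)$ and $\gamma_v(-t)$ stay a bounded distance apart, so (3) follows from Lemma~\ref{lem:diverge} applied at $z$.
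\end{proof}

\subsection{Two rigidity theorems}
We will use the rank rigidity theorem of Watkins.

\begin{theorem}\cite{watkins13}
\label{thm:watkins}
An irreducible, simply connected manifold without focal points which has rank at least two, and in which the vectors recurrent modulo isometries are dense, is a symmetric space.
\end{theorem}

We will also use the rigidity of smooth Anosov splittings.

\begin{theorem}\cite{BFL92,BCG95}
\label{thm:BFL}
If the geodesic flow of a compact manifold is Anosov and its stable and unstable bundles are $C^\infty$, then the manifold is locally symmetric of negative curvature.
\end{theorem}

For surfaces this rests on~\cite{ghys87,katok82}. The theorem is often stated in negative curvature. Knieper observed in the proof of~\cite[Theorem 3.6]{knieper12} that the Anosov property is enough.

\section{A useful determinant}

On a manifold without conjugate points, define for $t \in \RR$ and symmetric $B$
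\begin{align*}
\Phi_t(v,B)=\frac{d}{dt}\det J_{v,B}(t)-h(\phi_t v)\det J_{v,B}(t).
\end{align*}
This is a polynomial in $B$, and its coefficients depend on $v$ as regularly as $h$ does. Since $(\det J^u_v)'=h\det J^u_v$, equation~\eqref{eq:reduction} gives
\begin{align}
\label{eq:Phi}
\Phi_t\big(v,U^u(v)+\Delta\big)=\det J^u_v(t)\cdot q_\Delta'(t), \qquad q_\Delta(t)=\det\big(\Id+N_v(t)\Delta\big).
\end{align}
In particular $\Phi_t(v,U^u(v))=0$ for all $t$. Letting $t \rightarrow -\infty$ shows that these equations determine $U^u(v)$.

\begin{lemma}
\label{lem:unique}
If $B \neq U^u(v)$, then $\Phi_t(v,B) \neq 0$ for all sufficiently negative $t$.
\end{lemma}

\begin{proof}
Let $\Delta=B-U^u(v)$, and let $\Delta_0$ and $N_0(t)$ be the compressions of $\Delta$ and $N_v(t)$ to the range of $\Delta$. Then
\begin{align*}
q_\Delta(t)=\det\Delta_0\cdot\det\big(\Delta_0^{-1}+N_0(t)\big).
\end{align*}
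For sufficiently negative $t$ the matrix $\Delta_0^{-1}+N_0(t)$ is negative definite, while $N_0'(t)$ is positive definite. So $q_\Delta \neq 0$ and $q_\Delta'/q_\Delta=\tr\big((\Delta_0^{-1}+N_0)^{-1}N_0'\big)<0$.
\end{proof}

Letting $t \rightarrow +\infty$ gives information near a singular vector. Suppose $X$ has singular vectors, and let $k \geq 1$ be the largest value of $\dim\ker V$. Let $\mu(v)$ be the $k$-th smallest eigenvalue of $V(v)$, and set
\begin{align*}
K=\{v \in SX : \mu(v)=0\}.
\end{align*}
This is the set of vectors of maximal rank. It is closed, and invariant under $G$, under $\phi_t$, and under $v \mapsto -v$. By cocompactness the nonzero eigenvalues of $V$ on $K$ are bounded away from zero, so Lemma~\ref{lem:hyp} applies to every $v \in K$.

\begin{proposition}
\label{prop:linear}
Suppose $h$ is Lipschitz on $SX$ and $v \in K$. Then there is a constant $C>0$ such that $\mu(w) \leq C\angle(v,w)$ for all unit vectors $w$ at $\pi(v)$.
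\end{proposition}

\begin{proof}
As $\mu$ is bounded, we may assume that $\theta=\angle(v,w)$ is small. Identify $w^\bot$ with $v^\bot$ by the rotation in the plane of $v$ and $w$. We use block notation for the splitting $v^\bot=Z \oplus Z^\bot$, where $Z=\ker V(v)$, so that $V(v)=0 \oplus V_{22}$. Implied constants may depend on $v$.

For any symmetric $\Delta$, Lemma~\ref{lem:hyp} shows that $q_\Delta(t)-p_\Delta(t) \rightarrow 0$ as $t \rightarrow +\infty$, where $p_\Delta$ is the polynomial
\begin{align*}
p_\Delta(t)=\det\big(\Id+(t\,\Id \oplus V_{22}^{-1})\Delta\big).
\end{align*}
Let $\mathcal{Q}$ be the linear span of all the functions $q_\Delta$. It is finite dimensional, since it is contained in the span of $1$ and the minors of $N_v(t)$. Each $q \in \mathcal{Q}$ differs by $o(1)$ from a unique polynomial $p$, and $q \mapsto p'(0)$ is a linear functional on $\mathcal{Q}$. It vanishes on the constants, which form the common kernel of the functionals $q \mapsto q'(t)$. Hence there are finitely many numbers $c_i$ and $t_i$ such that
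\begin{align}
\label{eq:sample}
p_\Delta'(0)=\sum_i c_i\,q_\Delta'(t_i) \quad \text{for all } \Delta.
\end{align}

Now take $\Delta=U^u(w)-U^u(v)$. Since $h$ is Lipschitz,
\begin{align*}
\Phi_{t_i}(v,U^u(w))=\Phi_{t_i}(v,U^u(w))-\Phi_{t_i}(w,U^u(w))=O(\theta).
\end{align*}
By~\eqref{eq:Phi} and~\eqref{eq:sample}, $p_\Delta'(0)=O(\theta)$. To interpret this, put
\begin{align*}
Y=\Delta+V(v)=U^u(w)-U^s(v) \geq 0.
\end{align*}
By continuity $Y_{22}$ is close to $V_{22}$, so it is invertible. The Schur complement $L=Y_{11}-Y_{12}Y_{22}^{-1}Y_{21}$ is positive semidefinite, and
\begin{align*}
p_\Delta(t)=\det\begin{pmatrix} \Id+tY_{11} & tY_{12} \\ V_{22}^{-1}Y_{21} & V_{22}^{-1}Y_{22}\end{pmatrix}=\det(V_{22}^{-1}Y_{22})\det(\Id+tL).
\end{align*}
Thus $\tr L=O(\theta)$, and so $\norm{L}=O(\theta)$.

Let $z_1 \in Z$ be a unit vector, and put $z_2=-Y_{22}^{-1}Y_{21}z_1$ and $z=z_1+z_2$. Then $Yz=Lz_1$, so
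\begin{align}
\label{eq:close}
U^u(w)z=U^s(v)z+O(\theta).
\end{align}
Fix $\tau>0$ such that $J^s_v(\tau)$ has norm at most $1/2$ on $Z^\bot$. By~\eqref{eq:close}, $J^u_w(\tau)z=J^s_v(\tau)z+O(\theta)$. Unstable Jacobi fields have nondecreasing length, so
\begin{align*}
1+\abs{z_2}^2 \leq \abs{J^u_w(\tau)z}^2 \leq 1+\tfrac14\abs{z_2}^2+O(\theta).
\end{align*}
Hence $\abs{z_2}^2=O(\theta)$. Equation~\eqref{eq:close} and $U^s(v) \leq 0$ also give $\ip{U^u(w)z,z}=O(\theta)$. Since $U^u(w) \geq 0$,
\begin{align*}
\ip{U^u(w)z_1,z_1} \leq 2\ip{U^u(w)z,z}+2\ip{U^u(w)z_2,z_2}=O(\theta).
\end{align*}
The same argument applies to $-v$ and $-w$, with the same subspace $Z$. Adding the two estimates, $\ip{V(w)z_1,z_1}=O(\theta)$ for all unit vectors $z_1 \in Z$. As $\dim Z=k$, the min-max principle gives $\mu(w)=O(\theta)$.
\end{proof}

\section{The rank one case}

In this section we prove the following.

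\begin{proposition}
\label{prop:no_singular}
Suppose $X$ has rank one, recurrent vectors are dense in $SX$, and $h$ is Lipschitz. Then $X$ has no singular vectors.
\end{proposition}

Assume these hypotheses, and suppose for a contradiction that singular vectors exist. Let $K$ be as in the previous section.

\begin{lemma}
\label{lem:tube}
If $w \in K$ is backward recurrent, there is $\rho>0$ such that $w[y] \in K$ whenever $d(y,\gamma_w(\RR))<\rho$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of the orbit of $w$ in the compact space $K/G$. This orbit visits every nonempty open subset of $\Sigma$ at arbitrarily negative times. So for nonempty open sets $O,O' \subset \Sigma$, there are arbitrarily large $t$ with $\phi_tO \cap O' \neq \emptyset$. By Baire's theorem there is $v \in K$ whose forward orbit accumulates at every point of $\Sigma$. Let $C$ be the constant of Proposition~\ref{prop:linear} for $v$, and let $\rho=1/(16C)$.

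Suppose $d(y,\gamma_w(t))<\rho$. Choose $T_i \rightarrow \infty$ and $g_i \in G$ such that $g_i\phi_{T_i}v \rightarrow \phi_t w$. For large $i$ the point $g_i^{-1}y$ lies within $\rho$ of $\gamma_v(T_i)$. Write it as $\gamma_{u_i}(r_i)$, where $u_i$ is a unit vector at $\pi(v)$ and $0<r_i \leq 2T_i$. By Lemma~\ref{lem:diverge} and Proposition~\ref{prop:linear},
\begin{align*}
\mu(u_i) \leq \frac{4C\rho}{T_i}=\frac{1}{4T_i}.
\end{align*}
Thus $r_i\mu(u_i) \leq 1/2$, and Lemma~\ref{lem:slow} gives $\mu(g_i\phi_{r_i}u_i) \leq 1/(2T_i)$. On the other hand,
\begin{align*}
g_i\phi_{r_i}u_i=(g_i\phi_{T_i}v)_{T_i}[y] \longrightarrow (\phi_t w)[y]=w[y]
\end{align*}
by Lemma~\ref{lem:asymptote}. So $\mu(w[y])=0$.
\end{proof}

To pass from a tube to all of $X$ we use an idempotent, as in the Auslander--Ellis theorem of topological dynamics.

\begin{lemma}
\label{lem:leaf}
There is a vector $v$ such that $v[y] \in K$ for all $y \in X$.
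\end{lemma}

\begin{proof}
As $K/G$ is compact, there is a backward recurrent $v \in K$. Write $\psi_t=\psi^v_t$. Let $\mathcal{E}$ be the set of maps $X \rightarrow X$ which are locally uniform limits of sequences $g_i \circ \psi_{t_i}$, where $g_i \in G$, $t_i \rightarrow \infty$, and $g_i\phi_{-t_i}v \rightarrow v$. These maps are $1$-Lipschitz and fix $\pi(v)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, $\mathcal{E}$ is nonempty and compact.

We claim that $\mathcal{E}$ is closed under composition. Let $f=\lim g_i\psi_{t_i}$ and $f'=\lim g_j'\psi_{s_j}$, and put $v_i=g_i\phi_{-t_i}v$. Then $g_i\psi_s=\psi^{v_i}_sg_i$, and $\psi^{v_i}_s \rightarrow \psi_s$ locally uniformly. So for each $j$,
\begin{align*}
g_j'\psi_{s_j}f=\lim_i g_j'g_i\psi_{s_j+t_i} \quad \text{and} \quad g_j'\phi_{-s_j}v=\lim_i g_j'g_i\phi_{-s_j-t_i}v.
\end{align*}
A diagonal argument gives $f'f \in \mathcal{E}$.

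Every nonempty compact topological semigroup contains an idempotent. So there is $f=\lim g_i\psi_{t_i} \in \mathcal{E}$ with $f \circ f=f$. Its image $P$ is connected, contains $\pi(v)$, and is fixed pointwise by $f$. For $y \in P$,
\begin{align*}
g_i\phi_{-t_i}(v[y])=(g_i\phi_{-t_i}v)[g_i\psi_{t_i}y] \longrightarrow v[y],
\end{align*}
so $v[y]$ is backward recurrent. By Lemma~\ref{lem:tube}, the nonempty closed set $\{y \in P : v[y] \in K\}$ is open in $P$. It is therefore all of $P$.

Finally let $y \in X$ be arbitrary, and put $y'=f(y)$ and $w=v[y']$. Since $f(y)=f(y')$, the distance from $\psi_{t_i}y$ to $\psi_{t_i}y'=\gamma_w(-t_i)$ tends to zero. By Lemma~\ref{lem:tube}, $\phi_{-t_i}(v[y])=w[\psi_{t_i}y]$ lies in $K$ for large $i$. Hence $v[y] \in K$.
\end{proof}

The next lemma contradicts Lemma~\ref{lem:leaf}, and so completes the proof of Proposition~\ref{prop:no_singular}. It is a weak form of the minimality of the action on the ideal boundary in rank one, compare Ballmann~\cite{ballmann82}. We give a direct argument.

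\begin{lemma}
For every $v \in SX$ there is a point $y$ such that $v[y]$ is not singular.
\end{lemma}

\begin{proof}
Suppose $v[y]$ is singular for all $y$. The nonsingular vectors form a nonempty open set, so one of them, say $w$, is recurrent. Let $g_i\phi_{t_i}w \rightarrow w$ with $t_i \rightarrow \infty$. The function $b_v \circ \gamma_w$ is convex and $1$-Lipschitz, so its derivative has a limit $a$ at $+\infty$. After passing to a subsequence, $g_i(v[\gamma_w(t_i)])$ converges to a vector $u$. By Lemma~\ref{lem:asymptote}, all the vectors $u[y]$ are singular, and the field $Y(t)=u[\gamma_w(t)]$ satisfies
\begin{align*}
\ip{Y(t),\gamma_w'(t)}=a \quad \text{for all } t \in \RR.
\end{align*}
Since $w$ and $-w$ are not singular, $\abs{a}<1$.

Differentiating gives $\Hess b_u(\gamma_w',\gamma_w')=0$. The Hessian is semidefinite, so it annihilates $\gamma_w'$, and hence $Y$ is parallel. Fix $t$, and let $e$ be the component of $\gamma_w'(t)$ orthogonal to $Y=Y(t)$. Then $U^u(Y)e=0$. Extend $e$ by parallel transport along $\gamma_Y$. The nonnegative function $s \mapsto \ip{U^u(\phi_sY)e,e}$ vanishes at $s=0$, and so does its derivative. By the Riccati equation, the plane spanned by $Y(t)$ and $\gamma_w'(t)$ has curvature zero.

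Let $E$ be the normalized component of $Y$ orthogonal to $\gamma_w'$. It is a parallel field along $\gamma_w$ with $\ip{RE,E}=0$. If $U$ is either $U^u$ or $U^s$, the function $\beta(t)=\ip{U(\phi_t w)E,E}$ satisfies $\beta'=-\abs{UE}^2 \leq -\beta^2$ on all of $\RR$. This forces $\beta=0$. Thus $V(w)E=0$, although $w$ is not singular.
\end{proof}

\section{The Anosov case}

In this section $M$ is compact, has no conjugate points, and has Anosov geodesic flow. The unstable bundle $E^u$ is then the graph of $U^u$, see~\cite{eberlein73}. We normalize Liouville measure to have mass one. We use the classical facts that this measure is mixing, that the stable foliation is absolutely continuous, and that the stable and weak unstable leaves are $C^\infty$ and vary continuously in the $C^\infty$ topology~\cite{anosov67,HPS77}. Our goal is the following.

\begin{proposition}
\label{prop:smooth}
If $h$ is smooth on a set of positive measure, then $E^u$ and $E^s$ are $C^\infty$.
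\end{proposition}

Fix $F \in C^\infty(SM)$ such that $A=\{h=F\}$ has positive measure. Let $\Vc=\bigwedge^m T(SM)$, with the metric induced by the Sasaki metric, and let $\Lc=\bigwedge^m E^u$. This is a continuous invariant line subbundle of $\Vc$.

\begin{lemma}
\label{lem:lusin}
For each $\epsilon>0$ there are a $C^\infty$ section $\sigma$ of $\Vc$ and a compact set of measure greater than $1-\epsilon$ on which $\sigma$ is a unit vector in $\Lc$.
\end{lemma}

\begin{proof}
Trivialize the bundle $v^\bot$ over an open set $O$ which meets $A$ in positive measure. For integers $i \geq 1$, let $\Phi^F_i(v,B)$ be defined like $\Phi_{-i}(v,B)$, with $F$ in place of $h$. It is a polynomial in $B$ of degree at most $m$ with $C^\infty$ coefficients, and it equals $\Phi_{-i}(v,B)$ when $\phi_{-i}v \in A$.

For almost every $v \in A \cap O$, we have $\phi_{-i}v \in A$ for infinitely many $i$. By Lemma~\ref{lem:unique}, $U^u(v)$ is the only real symmetric common zero of the corresponding polynomials $\Phi^F_i(v,\cdot)$. By Hilbert's basis theorem, finitely many of them already have this property. There are only countably many finite sets of indices. So there is a finite set $I$ such that, on a set of positive measure, $U^u(v)$ is the unique solution of
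\begin{align}
\label{eq:system}
\Phi^F_i(v,B)=0, \qquad i \in I.
\end{align}

Let $c(v) \in \RR^N$ be the list of coefficients of~\eqref{eq:system}. By the Tarski--Seidenberg theorem, the lists for which such a system has exactly one real symmetric solution form a semialgebraic set $\Sigma$, and the solution is a semialgebraic function $\Psi$ on $\Sigma$. Thus $\Sigma$ is a finite union of analytic submanifolds on each of which $\Psi$ is analytic~\cite[Chapters 2 and 9]{BCR98}. Near any point of one of these submanifolds, the restriction of $\Psi$ to it extends smoothly to an open subset of $\RR^N$, and countably many such extensions suffice. Composing one of them with $c$, we obtain a smooth field of matrices on an open subset of $O$ which equals $U^u$ on a set $E$ of positive measure.

Taking graphs gives a smooth local unit section of $\Vc$ which lies in $\Lc$ on $E$. Applying the flow and normalizing gives such a section for each of the sets $\phi_jE$, $j \in \mathbb{Z}$. Their union has full measure by mixing. Choose finitely many disjoint compact sets, each contained in some $\phi_jE$, of total measure greater than $1-\epsilon$, and patch the sections with cutoff functions.
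\end{proof}

We next describe the effect of the flow on derivatives along stable leaves. Choose $C_0,\lambda,\Lambda>0$ such that, for $t \geq 0$, the norm of $d\phi_t$ on $E^s$ is at most $C_0e^{-\lambda t}$ and the norm of $\phi_{\pm t}$ acting on $\Vc$ is at most $e^{\Lambda t}$.

For a small $\rho>0$, let $D_x$ be the closed ball of radius $\rho$ about $x$ in its stable leaf. Identify $D_x$ with the unit ball in $E^s(x)$ by the exponential map of the leaf, rescaled by $\rho$, and trivialize $\Vc$ over $D_x$ by radial parallel transport. Let $\norm{\cdot}_k$ be the resulting $C^k$ norm on sections. Let $f=\phi_T$ with $T$ large. In these charts $f$ becomes a map $f_x : D_x \rightarrow D_{fx}$ with $\norm{df_x} \leq 4C_0e^{-\lambda T}$. A section $\sigma$ over $D_{fx}$ pulls back to the section
\begin{align*}
(\Pc\sigma)(z)=Q_x(z)\,\sigma(f_xz)
\end{align*}
over $D_x$, where $Q_x(z)$ is the action of $df^{-1}$ on $\Vc$ and $\norm{Q_x(z)^{\pm1}} \leq e^{\Lambda T}$. We claim that for $k \geq 1$,
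\begin{align}
\label{eq:contract}
\norm{\Pc\sigma}_k \leq a\norm{\sigma}_k+C_1\norm{\Pc\sigma}_0, \qquad a=2e^{\Lambda T}\big(4C_0e^{-\lambda T}\big)^k,
\end{align}
where $C_1$ depends on $k$, $T$, $\rho$ but not on $x$ or $\sigma$.

Indeed, the $k$-th derivative of $\Pc\sigma$ is $Q_x\,d^k\sigma(df_x,\dots,df_x)$ plus terms that are linear in the derivatives of $\sigma$ of order less than $k$ at $f_xz$. The inverses of $f_x$ and $Q_x$ have bounded derivatives, so those terms are bounded by a multiple of $\norm{\Pc\sigma}_{k-1}$. Thus
\begin{align*}
\norm{\Pc\sigma}_k \leq \tfrac{a}{2}\norm{\sigma}_k+C\norm{\Pc\sigma}_{k-1}.
\end{align*}
The interpolation inequality $C\norm{\cdot}_{k-1} \leq \frac12\norm{\cdot}_k+C'\norm{\cdot}_0$ now gives~\eqref{eq:contract}. Note that if $k>2\Lambda/\lambda$, then $ae^{\Lambda T} \rightarrow 0$ as $T \rightarrow \infty$.

\begin{lemma}
\label{lem:somewhere}
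Let $k>2\Lambda/\lambda$. For all $x$ in a set of positive measure, $\Lc$ is $C^{k-1}$ on some nonempty open subset of the stable leaf of $x$.
\end{lemma}

\begin{proof}
Choose $T$ so that $4a \leq e^{-\Lambda T}$. Let $\epsilon \leq 1/2$, and let $\sigma$ and the compact set $E_\epsilon$ be given by Lemma~\ref{lem:lusin}. For $y \in E_\epsilon$, let $\sigma_i=\Pc^i(\sigma|_{D_y})$, a section over $D_{f^{-i}y}$. Evaluating at the center gives $\norm{\sigma_i}_0 \geq e^{-\Lambda Ti}$.

Call $i \geq 1$ \emph{good} for $y$ if $\norm{\sigma_i}_k \leq 2C_1\norm{\sigma_i}_0$. If $i$ is not good, then~\eqref{eq:contract} gives $\norm{\sigma_i}_k \leq 2a\norm{\sigma_{i-1}}_k$. For every $i$ it gives $\norm{\sigma_i}_k \leq 2aC_2\norm{\sigma_{i-1}}_k$, where $C_2>1$ does not depend on $\sigma$ or $\epsilon$. So if $l$ of the indices $1,\dots,N$ are good, then
\begin{align*}
e^{-\Lambda TN} \leq \norm{\sigma_N}_k \leq 2^{-N}e^{-\Lambda TN}C_2^{\,l}\norm{\sigma_0}_k.
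\end{align*}
For large $N$, uniformly in $y$, this forces $l \geq pN$, where $p=\log 2/(2\log C_2)$. Integrating over $y$, some index $i$ is good for a set of $y \in E_\epsilon$ of measure at least $p/2$.

Now take $\epsilon=2^{-j}$, and apply the measure preserving map $f^{-i}$ for the corresponding index $i$. We obtain a set $A_j$ of measure at least $p/2$ and a set $B_j$ of measure at most $2^{-j}$ with the following property. For each $x \in A_j$ there is a section $s_j$ over $D_x$ which lies in $\Lc$ outside $B_j$ and satisfies $\norm{s_j}_0=1$ and $\norm{s_j}_k \leq 2C_1$.

By the Borel--Cantelli lemma and absolute continuity, for almost every $x$, almost every point of $D_x$ lies in only finitely many $B_j$. The points $x$ that also lie in infinitely many $A_j$ have measure at least $p/2$. For such an $x$, a subsequence of the $s_j$ converges in $C^{k-1}$ to a section $s$ with $\norm{s}_0=1$. It lies in $\Lc$ almost everywhere, and hence everywhere by continuity. So $\Lc$ is $C^{k-1}$ on $\{s \neq 0\}$.
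\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Fix $k>2\Lambda/\lambda$. By the chain rule and interpolation (Moser's estimate for compositions~\cite{moser66}), there is a constant $c_k$, depending only on $k$ and $n$, such that
\begin{align*}
\big\|\tau/\abs{\tau}\big\|_k \leq c_k\norm{\tau}_k \quad \text{whenever } \tfrac12 \leq \abs{\tau} \leq 1 \text{ on the unit ball.}
\end{align*}
Choose $T$ so that $c_kae^{\Lambda T} \leq 1/2$. Then choose $\rho$ so small that the Jacobian of $f$ on $E^u$, which is a positive continuous function, varies by a factor of at most $2$ on each $D_x$.

Let $s_x$ be a continuous unit section of $\Lc$ over $D_x$. Then $s_x=\pm\tau/\abs{\tau}$, where $\tau=\Pc s_{fx}/\norm{\Pc s_{fx}}_0$ satisfies $\frac12 \leq \abs{\tau} \leq 1$. Also $\norm{\Pc s_{fx}}_0 \geq e^{-\Lambda T}$. So if $s_{fx}$ is $C^k$, then $s_x$ is $C^k$, and~\eqref{eq:contract} gives
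\begin{align}
\label{eq:iterate}
\norm{s_x}_k \leq \tfrac12\norm{s_{fx}}_k+c_kC_1.
\end{align}

By mixing, the backward $f$-orbit of almost every point accumulates everywhere in $SM$. By absolute continuity and Lemma~\ref{lem:somewhere} applied with $k+1$, there is such a point $y$ for which $\Lc$ is $C^k$ on a neighborhood of $y$ in its stable leaf. For large $i$ this neighborhood contains $f^i(D_{f^{-i}y})$, so $s_{f^{-i}y}$ is $C^k$. Iterating~\eqref{eq:iterate},
\begin{align*}
\limsup_{i \rightarrow \infty}\norm{s_{f^{-i}y}}_k \leq 2c_kC_1.
\end{align*}
By the continuity of $\Lc$ and the Arzel\`a--Ascoli theorem, every $s_x$ is $C^{k-1}$, with a uniform bound.

Since $k$ was arbitrary, $E^u$ is uniformly $C^\infty$ along stable leaves. It is also uniformly $C^\infty$ along weak unstable leaves, being the intersection of their tangent bundle with the contact distribution. By Journ\'e's theorem~\cite{journe88}, a function which is uniformly $C^\infty$ along two transverse continuous foliations with uniformly smooth leaves is $C^\infty$. So $E^u$ is $C^\infty$. The map $v \mapsto -v$ carries $E^u$ to $E^s$, so $E^s$ is $C^\infty$ as well.
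\end{proof}

\section{Proof of the main theorems}

Theorem~\ref{thm:lipschitz} follows from Proposition~\ref{prop:no_singular} and Lemma~\ref{lem:hyp}, applied to the universal cover and the deck group. Recurrent vectors are dense there by Poincar\'e recurrence. Theorem~\ref{thm:anosov} follows from Proposition~\ref{prop:smooth} and Theorem~\ref{thm:BFL}. To treat Riemannian products we need one more lemma.

\begin{lemma}
\label{lem:factor}
Let $M=(X \times Y)/\Gamma$ be a compact manifold without focal points, where $\Gamma \subset \Isom(X) \times \Isom(Y)$ and $Y$ may be a point. Suppose $X$ has dimension at least two and no singular vectors. Then $X$ is a symmetric space or covers a compact manifold.
\end{lemma}

\begin{proof}
Let $G$ be the closure of the projection of $\Gamma$ to $\Isom(X)$. It acts cocompactly on $X$.

Suppose first that $G$ is discrete. Then the kernel $\Gamma_Y$ of $\Gamma \rightarrow G$ acts freely, properly, and cocompactly on $Y$. The finitely generated group $G=\Gamma/\Gamma_Y$ maps to the compact Lie group $\Isom(Y/\Gamma_Y)$. By Selberg's lemma, a finite index subgroup $G'$ has torsion free image. If $g \in G'$ has finite order, then it acts trivially on $Y/\Gamma_Y$, so $(g,1) \in \Gamma$. Since $M$ is aspherical, $\Gamma$ is torsion free, and so $g=1$. Thus $X/G'$ is a compact manifold.

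Now suppose $G$ is not discrete. We first check that $X$ is Gromov hyperbolic. A perpendicular Jacobi field with $J(0)=0$ has the form $J^uz-J^sz$, where $Vz=J'(0)$. For $r \geq 1$, Lemma~\ref{lem:diverge} bounds $\abs{z}$, and hence $\abs{J^u(r)z}$, by a multiple of $\abs{J(r)}$. Lemma~\ref{lem:hyp} then gives $\int_0^r\abs{J} \leq C\abs{J(r)}$, and for $r \leq 1$ this holds because $\abs{J}$ is increasing. So the geodesic cone over a loop has area at most $C$ times the length of the loop. This linear isoperimetric inequality implies hyperbolicity~\cite[Chapter III.H.2]{BH99}. By Lemma~\ref{lem:diverge}, the Gromov boundary of $X$ is a sphere of dimension $\dim X-1$.

The group $G$ is unimodular, because $\Gamma$ is a cocompact lattice in $G \times \Isom(Y)$. A unimodular nonelementary hyperbolic locally compact group has a compact normal subgroup $W$ such that the quotient is totally disconnected or a virtually connected adjoint simple Lie group of real rank one~\cite[Theorem A and Section 5]{CCMT15}. By cocompactness, an element of $W$ moves all points of $X$ a bounded distance. As $X$ contains no flat strips, the flat strip theorem~\cite{osullivan76} shows that it preserves every geodesic, so it is the identity.

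Since $G$ is a nondiscrete Lie group, its identity component $G^0$ is therefore simple of real rank one and acts cocompactly on $X$. The symmetric space of $G^0$ is quasi-isometric to $X$. Their boundaries are then homeomorphic spheres, so the two spaces have the same dimension. Point stabilizers in $G^0$ are compact, so every orbit in $X$ is open. Hence $G^0$ acts transitively with maximal compact stabilizers, and $X$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose $h$ is Lipschitz and is smooth on a set of positive measure. Let $\wt{M}=\RR^d \times X_1 \times \dots \times X_l$ be the de Rham decomposition. After passing to a finite cover, the deck group preserves each factor. The factors have no focal points, and by~\cite[Section 3]{zimmer11}
\begin{align*}
h(v_0,v_1,\dots,v_l)=\sum_{i=1}^l\abs{v_i}\,h_i\big(v_i/\abs{v_i}\big),
\end{align*}
where $h_i$ is the horospherical mean curvature of $X_i$. By restriction each $h_i$ is Lipschitz. By Fubini's theorem each $h_i$ agrees with a smooth function on a subset of $SX_i$ of positive measure.

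The closure of the projection of the deck group acts cocompactly on $X_i$. Recurrent vectors are dense in $S\wt{M}$, and therefore in $SX_i$. If $X_i$ has rank at least two, it is symmetric by Theorem~\ref{thm:watkins}. If it has rank one, then by Proposition~\ref{prop:no_singular} it has no singular vectors. By Lemma~\ref{lem:factor} it is then symmetric or covers a compact manifold. In the second case the geodesic flow of the quotient is Anosov by Lemma~\ref{lem:hyp}, and $X_i$ is symmetric by Theorem~\ref{thm:anosov}. Thus $M$ is locally symmetric.

Conversely, suppose $M$ is locally symmetric. As it has no conjugate points, $\wt{M}$ is the product of a Euclidean space and a symmetric space of noncompact type. The Jacobi operator $R_v=R(\cdot,v)v$ is parallel along $\gamma_v$, so $h(v)=\tr\sqrt{-R_v}$. In terms of a Cartan decomposition $\mathfrak{k} \oplus \mathfrak{p}$, this is the trace norm of $\operatorname{ad}v : \mathfrak{p} \rightarrow \mathfrak{k}$, with the Euclidean factor contributing nothing. So $h$ is an invariant seminorm on each tangent space, and is Lipschitz. It is analytic on the open set where $R_v$ has maximal rank. This proves (1).

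Finally, on the tangent space $\mathfrak{a}$ to a maximal flat of $\wt{M}$, this seminorm is
\begin{align*}
h(v)=\sum_{\alpha>0}k_\alpha\abs{\alpha(v)},
\end{align*}
where the $k_\alpha$ are the multiplicities of the roots. It is $C^1$ on $\mathfrak{a} \setminus \{0\}$ only if there are no roots or $\dim\mathfrak{a}=1$, that is, only if $M$ is flat or has rank one. In those two cases $h$ is constant. This proves (2).
\end{proof}

Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:main2}(2).

\end{document}
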